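\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\vec 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Nonlinear Markov chains without accumulation points]{The asymptotics of a nonlinear Markov chain without accumulation points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and M\"unch showed that a lazy nonlinear Markov chain converges once its normalized orbit has an accumulation point, and deduced that the Ollivier Ricci flow with surgery converges. We remove the accumulation hypothesis for all chains on $\R^N$ that are semialgebraic, either as given or after exponentiating the coordinates. Under a uniform form of laziness, every orbit is a finite expansion in $n,\log n,\log\log n,\dots$ plus a convergent sequence. As a consequence, the Ollivier Ricci flow of a fixed random walk needs no surgery. On every finite graph, in discrete and in continuous time, the curvatures and the normalized metric converge, and each edge length has exact polynomial-exponential asymptotics. We also obtain exact growth rates in nonlinear Perron--Frobenius theory, and we expand the $n$-stage value of a finite stochastic game up to a periodic term and an error $o(1)$.
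\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Li and M\"unch \cite{LM}, a discrete-time nonlinear Markov chain is a map $P:\R^N\to\R^N$ that preserves order and does not increase distances in the supremum norm $\|\cdot\|$. Examples are linear Markov chains, Shapley operators of stochastic games and, in logarithmic coordinates, the Ollivier Ricci flow. We keep the numbering of \cite{LM} for the conditions below and add (3$'$).
\begin{itemize}
\item Basic properties
\begin{itemize}
\item[(1)] If $f\ge g$, then $Pf\ge Pg$.
\item[(2)] If $f\ge g$ and $f(x)>g(x)$, then $Pf(x)>Pg(x)$.
\item[(3)] For some $\eps>0$, $Pf-Pg\ge\eps(f-g)$ whenever $f\ge g$.
\item[(3$'$)] For each $R>0$ there is $\eps>0$ such that $Pf-Pg\ge\eps(f-g)$ whenever $0\le f-g\le R\one$ and $\|Pg-g\|\le R$.
\item[(4)] $P(f+c\one)=Pf+c\one$ for all $c\in\R$.
\item[(5)] $\|Pf-Pg\|\le\|f-g\|$.
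\end{itemize}
\item Accumulation points
\begin{itemize}
\item[(8)] For some $x_0$, the sequence $P^nf-P^nf(x_0)\one$ has an accumulation point.
\item[(9)] The sequence $P^nf$ has an accumulation point.
\end{itemize}
\end{itemize}
Conditions (2), (3) and (3$'$) are forms of laziness, and (3) implies (3$'$).

The convergence theorems of \cite{LM} all assume (8) or (9). The central one says that under (1), (2), (4) and (8), the sequence in (8) converges; see also Lins \cite{Lins}. Hypothesis (8) concerns the unknown orbit, and it fails as soon as two coordinates drift apart. It cannot simply be omitted. In \cite[Section 2.2]{LM} there is a chain with (3) and (4) for which $P^nf(x)-P^nf(y)$ has no limit in $[-\infty,\infty]$.

Without (8), precise results are available for piecewise affine maps \cite{Koh} and for coordinatewise maxima of nonnegative matrices \cite{Zijm}. For minima of such matrices, Bondarenko \cite{Bon} determines the growth up to constant factors. For Shapley operators of finite games, Bewley and Kohlberg \cite{BK} determine $P^nf$ up to $O(\log n)$. The convergence of $P^nf/n$ is due to Neyman \cite{Ney} for semialgebraic maps, and to Bolte, Gaubert and Vigeral \cite{BGV} for maps definable in an o-minimal structure. We determine $P^nf$ up to $o(1)$ for two large classes of maps.

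\begin{defn}
A set or map is \emph{definable} if it is definable in $\R_{\rm an}^{\R}$, the real field with restricted analytic functions and all real power functions. The map $P$ is \emph{log-definable} if $\exp\circ P\circ\log$ is definable, where $\exp$ and $\log$ act coordinatewise.
\end{defn}

For instance, $P$ is log-definable if $\exp\circ P\circ\log$ is semialgebraic, or is built from sums, products, real powers, minima and maxima. This includes all piecewise affine $P$ with finitely many pieces.

Write $\ell_0(t)=t$ and $\ell_{j+1}=\log\ell_j$. Let $p=p(N)$ be the integer in (F3) below. Our first result is the following.

\begin{thm}\label{t1}
Let $P:\R^N\to\R^N$ be log-definable and satisfy (5). There are $b_0,\dots,b_N\in\R^N$ such that the function
\[
\zeta(n)=b_0n+b_1\log n+\dots+b_N\ell_N(n)
\]
has these properties for every $f\in\R^N$:
\begin{itemize}
\item[(i)] $P^nf-\zeta(n)$ converges along each residue class modulo $p$;
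\item[(ii)] if $P$ also satisfies (1) and (3\/$'$), then $P^nf-\zeta(n)$ converges.
\end{itemize}
If $P$ satisfies (4), then $b_N=0$.
\end{thm}

The second result treats maps that are semialgebraic in the original coordinates.

\begin{thm}\label{t2}
Let $P:\R^N\to\R^N$ be semialgebraic and satisfy (5). Then (i) and (ii) hold for every $f$ with a finite sum
\[
\zeta(n)=\sum_i b_i\,\ell_{j_i}(n)^{a_i},\qquad b_i\in\R^N,\quad j_i\ge0,\quad a_i\in\mathbb Q\cap(0,1],
\]
which depends only on $P$.
\end{thm}

\begin{cor}\label{c1}
Let $P$ be log-definable or semialgebraic, and satisfy (1), (3\/$'$) and (5). Then $P^{n+1}f-P^nf$ converges to a vector independent of $f$. For all $x,y$, the difference $P^nf(x)-P^nf(y)$ converges in $[-\infty,\infty]$. The limit is finite exactly when $\zeta(\cdot)(x)=\zeta(\cdot)(y)$.
\end{cor}

\begin{rem}
(a) Some tameness is necessary, by the example in \cite{LM}. Section \ref{s:ex} shows that (3$'$) cannot be replaced by (2), and that all $N$ logarithms in Theorem \ref{t1} can occur.

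(b) We do not know whether Corollary \ref{c1} holds in every o-minimal structure. We also give no rate for the error $o(1)$.
\end{rem}

The main application is to the Ricci flow proposed by Ollivier \cite{Oll}. Let $G=(V,E)$ be a finite connected graph with a probability measure $\mu_x$ on $V$ for each vertex $x$. For a path metric $d$, let $\kappa_d(x,y)=1-W_d(\mu_x,\mu_y)/d(x,y)$, where $W_d$ is the Wasserstein distance. For $0<\alpha<1$, the discrete and continuous flows are
\begin{equation}\label{flow}
d_{n+1}(e)=(1-\alpha\kappa_{d_n}(e))\,d_n(e),\qquad
\partial_td_t(e)=-\kappa_{d_t}(e)\,d_t(e)\qquad(e\in E).
\end{equation}
Theorem 4 of \cite{LM} gives convergence of the discrete flow when an edge is deleted each time the ratio of two adjacent lengths passes a threshold. These deletions enforce (8). For related flows, convergence is known on paths and stars \cite{BLLWY}, on trees \cite{BLL}, and on graphs of girth at least six \cite{LL}. We need neither deletions nor an assumption on the graph.

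\begin{thm}\label{t3}
There are numbers $\kappa_e\le1$ and integers $0\le k_e<|E|$, depending only on $G$ and $(\mu_x)$, such that the following hold for every $\alpha$ and every initial path metric.
\begin{itemize}
\item[(i)] There are constants $c_e,\tilde c_e>0$ with
\[
d_n(e)\sim c_e\,n^{k_e}(1-\alpha\kappa_e)^n,\qquad d_t(e)\sim\tilde c_e\,t^{k_e}\exp(-\kappa_et).
\]
\item[(ii)] Along both flows, the curvature of $e$ converges to $\kappa_e$.
\item[(iii)] Along both flows, $d/\max_ed(e)$ converges to a nonzero pseudometric $d_\infty$. It satisfies $W_{d_\infty}(\mu_x,\mu_y)=(1-K)d_\infty(x,y)$ on every edge, where
\[
K=\min_e\kappa_e=\sup_d\min_e\kappa_d(e).
\]
\item[(iv)] $d_\infty$ is a metric if and only if $G$ has a path metric of constant curvature.
\end{itemize}
\end{thm}

The theorem also covers the Lin--Lu--Yau curvature of a fixed weighted graph (Section \ref{s:graphs}). It does not cover flows in which $\mu_x$ changes with the metric. Section \ref{s:app} contains its proof and applications to nonlinear Perron--Frobenius theory and stochastic games.

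\section{Asymptotics of nonlinear Markov chains}

The proofs have two parts. We first construct one non-oscillating curve that is an orbit up to summable errors. We then show that every orbit differs from this curve by a convergent sequence, modulo $p$. The use of discounted fixed points as approximate orbits goes back to \cite{BK,Ney}.

\subsection{Tools.}

A set is \emph{exp-definable} if it is definable in $\R_{\rm an,exp}$. Definable sets are exp-definable, and both structures are o-minimal \cite{DM}. The restrictions of $\exp$ and $\log$ to compact intervals are definable.

An \emph{operator} is a set $A\subset\R^N\times\R^N$, whose points $(w,q)$ we regard as positions and velocities. Its domain $\dom A$ is the set of positions. It is \emph{m-dissipative} if, for every $\lambda>0$,
\begin{equation}\label{D}
\|w-\tilde w\|\le\|w-\tilde w-\lambda(q-\tilde q)\|\qquad\text{for all }(w,q),(\tilde w,\tilde q)\in A,
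\end{equation}
and every $v\in\R^N$ equals $w-\lambda q$ for some $(w,q)\in A$. Then $A$ is closed, the resolvent $J_\lambda v:=w$ is nonexpansive, and $\|J_\lambda w-w\|\le\lambda\|q\|$ for $(w,q)\in A$. If $F$ is nonexpansive, the contraction principle shows that the graph of any positive multiple of $F-\id$ is m-dissipative.

We use the following known facts.
\begin{itemize}
\item[(F1)] \cite{DM} Both structures have definable choice, and $\dim(\overline X\setminus X)<\dim X$ for nonempty $X$. An exp-definable function on a half-line is eventually $C^1$ and monotone. If it is bounded, it therefore converges and has finite variation near $\infty$. If it is integrable, it tends to $0$ and is summable over large integers.
\item[(F2)] \cite{Mil} Let $g(a,x)$ be definable, with $a\in\R^l$. For each $a$, either $g(a,x)=0$ for large $x$, or $g(a,x)\sim\gamma(a)x^{r(a)}$ as $x\to\infty$, with $\gamma(a)\ne0$. The exponent $r(a)$ takes finitely many values.
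\item[(F3)] \cite[Chapter 4]{LN} There is $p=p(N)\ge1$ such that $F^{mp}c$ converges as $m\to\infty$ whenever $X\subset\R^N$ is compact, $F:X\to X$ is nonexpansive and $c\in X$.
\item[(F4)] \cite[Theorems I and II]{CL} If $B$ is m-dissipative, then $S(\tau)c=\lim_mJ_{\tau/m}^mc$ defines a nonexpansive semigroup on $\overline{\dom B}$. If $S(\tau)c=c$ for all $\tau>0$, then $(c,0)\in B$.
\end{itemize}
In (F3), if $F(X)=X$, then $F^p=\id$ on $X$. Indeed, write $c=F^{mp}c_m$ and let $\tilde c$ be an accumulation point of $(c_m)$. Then $c=\lim_mF^{mp}\tilde c$, and this limit is fixed by $F^p$.

\begin{lem}\label{l:lim}
Let $(A_s)$ be an exp-definable family of m-dissipative operators. Suppose there are points of $A_s$ that stay bounded as $s\to\infty$. Then
\[
B=\lim A_s:=\{\xi:\dist(\xi,A_s)\to0\}
\]
is exp-definable and m-dissipative. It contains all accumulation points of families $\xi_s\in A_s$, and the resolvents of $A_s$ converge to those of $B$.
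\end{lem}

\begin{proof}
The function $\dist(\xi,A_s)$ has a limit by (F1), so accumulation points belong to $B$. Inequality \eqref{D} passes to the limit. For fixed $v$ and $\lambda$, the curve $J^{A_s}_\lambda v$ is bounded by \eqref{D}. It therefore converges to some $w$, and $(w,(w-v)/\lambda)\in B$.
\end{proof}

Below, $h(t)=(e^t,\ell_0(t),\dots,\ell_k(t))$, with $k$ as large as needed. For a map $\Delta:\R^N\to\R^N$ we seek curves $z$ and $\zeta$, defined for large $t$, such that
\begin{equation}\label{app}
z-\zeta\text{ is bounded},\qquad\int^\infty\|\Delta z(t)-\zeta'(t)\|\,dt<\infty.
\end{equation}

\subsection{Approximate orbits of log-definable maps.}

The idea is to remove the linear drift, pass to a limit operator, replace time by its logarithm, and repeat. Each nonzero logarithmic drift lowers the dimension of the next domain, so the process stops.

Call a family $(A_s)_{s\ge0}$ of m-dissipative operators \emph{tame} if it is exp-definable and, for every $K$, the set
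\[
\{(e^s,e^w,q):(w,q)\in A_s,\ \|q\|\le K\}
\]
is definable. An operator is tame if the constant family is. If $P$ is log-definable and satisfies (5), the graph of $P-\id$ is tame.

\begin{lem}\label{l:ren}
Let $(A_s)$ be tame, with points $(y_s,q_s)\in A_s$ such that $y_s=O(s)$ and $q_s=O(1)$. There is $b\in\R^N$ such that $\tilde A_s=A_s-(sb,b)$ has a tame limit $B$ with the following properties.
\begin{itemize}
\item[(a)] $B$ has points $(w_s,\tilde q_s)$ with $w_s=O(s)$ and $\|\tilde q_s\|\le e^{-s}$.
\item[(b)] For each $K$ there is $\delta>0$ such that, for large $s$, every $(w,q)\in B$ with $\|w\|\le\delta s$ and $\|q\|\le K$ lies within $e^{-\delta s}$ of $\tilde A_s$.
\end{itemize}
\end{lem}

\begin{proof}
Put $v_s=J^{A_s}_s0$, so that $(v_s,v_s/s)\in A_s$. By \eqref{D}, $\|v_s-y_s\|\le\|y_s-sq_s\|=O(s)$. Hence $b=\lim v_s/s$ exists. The family $\tilde A_s$ is tame, since real powers are definable.

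Fix $\eps>0$ and let
\[
\rho(s)=\inf\{\|w\|:(w,q)\in\tilde A_s,\ \|q\|\le\eps\}.
\]
The points $(v_s-sb,v_s/s-b)$ show that $\rho(s)=o(s)$. Since $e^{\rho(s)}$ is a definable function of $e^s$, (F2) forces $\rho$ to be bounded. Lemma \ref{l:lim} now shows that $B=\lim\tilde A_s$ is m-dissipative and has points of arbitrarily small velocity. It is tame, because closeness of positions is a definable condition on their exponentials.

The function $\tau\mapsto\inf\{e^{\|w\|}:(w,q)\in B,\ \|q\|\le1/\tau\}$ is finite and definable. By (F2) it is polynomially bounded, which proves (a).

For (b), let $g(r,\tau)$ be the supremum of $\min\{1,\dist(\xi,\tilde A_{\log\tau})\}$ over all $\xi=(w,q)\in B$ with $\|w\|\le\log r$ and $\|q\|\le K$. This function is definable. By compactness, $g(r,\tau)\to0$ as $\tau\to\infty$ for fixed $r$. The threshold in $\tau$ beyond which $g(r,\tau)\le1/r$ is a definable function of $r$. So for some $M>0$ it is less than $r^M$ for large $r$. Take $r=e^{s/M}$, $\tau=e^s$ and $\delta=1/M$.
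\end{proof}

\begin{prop}\label{p1}
Suppose the graph of $\Delta$ is tame. Then \eqref{app} holds for some $\zeta=\sum_{j=0}^Nb_j\ell_j$ and some $z$ such that $e^{z(t)}$ is a definable function of $h(t)$. If $\Delta(w+c\one)=\Delta w$ for all $w$ and $c$, then $b_N=0$.
\end{prop}

\begin{proof}
\textbf{Step 1: the limit operators.}
Apply Lemma \ref{l:ren} to the graph of $\Delta$ to obtain $b_0$ and $B_0$. Given $B_{j-1}$, part (a) lets us apply the lemma to the tame family $\{(w,e^sq):(w,q)\in B_{j-1}\}$. This gives $b_j$ and
\begin{equation}\label{Bj}
B_j=\lim_{s\to\infty}\{(w-sb_j,\ e^sq-b_j):(w,q)\in B_{j-1}\},\qquad j\ge1.
\end{equation}
Replacing $s$ by $s-c$ shows that, for every $c\in\R$,
\begin{equation}\label{sym}
(w,q)\in B_j\ \Longrightarrow\ \bigl(w+cb_j,\ e^{-c}(q+b_j)-b_j\bigr)\in B_j.
\end{equation}
If $b_j=0$, we let $c\to\infty$ and find that $B_j$ contains a point $(w,0)$.

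\textbf{Step 2: termination.}
Let $j\ge1$ and $b=b_j\ne0$. By \eqref{sym}, $D_j=\dom B_j$ is a union of lines parallel to $b$. Put
\[
Z_\eps=\{w:(w,q)\in B_j\text{ for some }\|q\|\le\eps\}.
\]
Suppose $(w,q)$ and $(w+cb,\tilde q)$ lie in $B_j$, with $c>0$ and $\|q\|,\|\tilde q\|\le\eps$. By \eqref{sym}, the point $(w+cb/2,\ e^{c/2}(\tilde q+b)-b)$ also lies in $B_j$. Compare it with $(w,q)$ in \eqref{D}, taking $\lambda=(c/2)/(e^{c/2}-1)$. This gives $(c/2)\|b\|\le\lambda(e^{c/2}+1)\eps$, that is,
\begin{equation}\label{thin}
\tanh(c/4)\le\eps/\|b\|.
\end{equation}

Choose an exp-definable family $\Sigma_\eps\subset Z_\eps$ with exactly one point on each line parallel to $b$ that meets $Z_\eps$. Then $\dim\Sigma_\eps\le\dim D_j-1$. By \eqref{thin}, the distance from points of $Z_\eps$ to $\Sigma_\eps$ tends to $0$ uniformly as $\eps\to0$.

By \eqref{Bj}, each point of $D_{j+1}$ is a limit of points $w_s-sb_{j+1}$ with $w_s\in Z_{e^{-s/2}}$. So $\{0\}\times D_{j+1}$ lies in the frontier of
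\[
\{(1/s,\ w-sb_{j+1}):s\ge1,\ w\in\Sigma_{e^{-s/2}}\}.
\]
This set has dimension at most $\dim D_j$. By (F1), $\dim D_{j+1}<\dim D_j$.

Thus, if $b_1,\dots,b_j$ are all nonzero, then $1\le\dim D_j\le N-j+1$, and so $j\le N$. If $\Delta$ is invariant under adding constants, so is each $B_j$. In that case \eqref{thin} shows that $b_j$ is not parallel to $\one$, so $\dim D_j\ge2$ and $j\le N-1$. Let $\nu\ge1$ be the first index with $b_\nu=0$, and discard all later $b_j$.

\textbf{Step 3: lifting.}
For $0\le j\le\nu$ put $\zeta_j=\sum_{j<i\le\nu}b_i\ell_{i-j}$. By downward induction we construct curves $(w_j(s),q_j(s))\in B_j$ such that $w_j-\zeta_j$ is bounded, $q_j-\zeta_j'$ is integrable, and $(e^{w_j},q_j)$ is a definable function of finitely many $\ell_i(s)$. For $j=\nu$, take the constant point $(w,0)$ from Step 1.

Given the curve for $j$, we have $w_j=O(\log s)$ and $q_j=O(1)$. By Lemma \ref{l:ren}(b), there is a point $(\hat w(s),\hat q(s))$ within $e^{-\delta s}$ of it in the family $\tilde A_s$ that defines $B_j$. We choose $(e^{\hat w},\hat q)$ as a definable function of $h(s)$. If $j\ge1$, set
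\[
w_{j-1}(t)=\hat w(s)+sb_j,\qquad q_{j-1}(t)=(\hat q(s)+b_j)/t,\qquad s=\log t.
\]
This curve lies in $B_{j-1}$. It has the required properties because $\zeta_{j-1}(t)=sb_j+\zeta_j(s)$ and $ds=dt/t$.

If $j=0$, set $z(t)=\hat w(t)+tb_0$ and $\zeta(t)=\zeta_0(t)+tb_0$. Then $\Delta z=\hat q+b_0$, and \eqref{app} follows.
\end{proof}

\subsection{Approximate orbits of semialgebraic maps.}

This subsection is needed only for Theorem \ref{t2}. We first solve the problem in a field of formal series. We then transfer the solution to grid-based transseries, where its expansion is forced to be finite.

We work in $H$-fields \cite[Chapter 10]{ADH} with constant field $\R$. Write $y\preceq E$ if $|y|\le C|E|$ for some real $C$, and $y\prec E$ if this holds for all real $C>0$. For vectors these relations refer to the norm. Put $E^\dagger=E'/E$. For positive $E\succ1$ we have $E'>0$ and
\begin{gather*}
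y\preceq E\Rightarrow y'\preceq E',\qquad y\prec E\Rightarrow y'\prec E',\\
u\preceq1\Rightarrow u'\prec E^\dagger,\qquad E\preceq\tilde E\Rightarrow E^\dagger\preceq\tilde E^\dagger.
\end{gather*}
We quote three results.
\begin{itemize}
\item[(H1)] \cite{DHK} Let $\mathbb L$ be the Hahn field over $\R$ whose monomials are all products $\prod_{n\ge0}\ell_n^{r_n}$, $r_n\in\R$, ordered lexicographically. It is a real closed, spherically complete $H$-field. A monomial has logarithmic derivative $\sum r_n\ell_n^\dagger$, where $\ell_n^\dagger=1/(\ell_0\cdots\ell_n)$.
\item[(H2)] \cite[Sections 10.2, 10.5, 11.7, 14.5]{ADH} Suppose an $H$-field with constant field $\R$ contains $\gamma$ with $y'\prec\gamma\prec y^\dagger$ for all nonzero $y\prec1$. Then it has an $H$-closed extension with constant field $\R$ in which $\gamma=\epsilon'$ for some $\epsilon\prec1$.
\item[(H3)] The first-order theory of $H$-closed fields with small derivation is complete \cite[16.6.3]{ADH}. The field $\mathbb T_g$ of grid-based transseries is a model with constant field $\R$; see \cite{vdH} and \cite[Introduction]{ADH2}. The support of each element of $\mathbb T_g$ lies in a finitely generated group of monomials, and each $E\succ1$ in $\mathbb T_g$ satisfies $E\succ\ell_m$ for some $m$.
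\end{itemize}

\begin{prop}\label{p2}
Let $P$ be semialgebraic and satisfy (5), and put $\Delta=P-\id$. Then \eqref{app} holds with $\zeta$ as in Theorem \ref{t2} and with $z(t)$ a semialgebraic function of $h(t)$.
\end{prop}

\begin{proof}
By Tarski's principle, $\Delta$ is m-dissipative over every real closed extension of $\R$. In a real closed $H$-field put $\rho(z)=\|z'-\Delta z\|$. For positive $E\succ1$ we have
\begin{equation}\label{comp}
\rho(y)\preceq E',\quad\rho(z)\preceq E'\quad\Longrightarrow\quad y-z\preceq E.
\end{equation}
Otherwise $y-z=Du$ with $D=\|y-z\|\succ E$. Then $\Delta y-\Delta z-D'u\prec D'$, which contradicts \eqref{D} for $\lambda=D/D'$.

\textbf{Step 1: a formal solution.}
Let $\gamma=\prod_{n\ge0}\ell_n^{-1}\in\mathbb L$. The formula in (H1) shows that $\gamma$ satisfies the hypothesis of (H2). It also shows that every element $\succ\gamma$ has the same order as $E'$ for some monomial $E\succ1$. We claim that $\rho(z)\preceq\gamma$ for some $z\in\mathbb L^N$.

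Suppose not, and let $E(z)\succ1$ be the monomial with $E(z)'\asymp\rho(z)$. By \eqref{comp}, the balls $\{y:y-z\preceq E(z)\}$ form a chain. By spherical completeness they have a common point $z_\infty$.

For $v\in\mathbb L^N$ and $\eta>0$, let $w$ solve $\Delta w-\eta w=v'-\eta v$. Then
\begin{equation}\label{res}
w'-\Delta w=(w-v)'-\eta(w-v).
\end{equation}
For any $z$, inequality \eqref{D} gives $\|w-z\|\le\|v-z-(v'-\Delta z)/\eta\|$. Hence
\begin{equation}\label{est}
v-z\preceq E(z)\quad\Longrightarrow\quad w-v\preceq E(z)+E(z)'/\eta.
\end{equation}
First take $v=z$, $E=E(z)$ and $\eta=E^\dagger$. Then $w-z=Eu$ with $u\preceq1$, and \eqref{res} equals $Eu'\prec E'$. So there is no smallest $E(z)$.

Now take $v=z_\infty$. Let $n(z)$ be the index of the first nonzero exponent of $E(z)$, so that $E(z)^\dagger\asymp\ell_{n(z)}^\dagger$.

If $n(z)$ has a largest value $n$, take $\eta=\ell_n^\dagger$. Then \eqref{est} and \eqref{res} give $E(w)\preceq E(z)$ whenever $n(z)=n$. So $E(w)$ is the smallest value of $E(z)$, a contradiction.

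If $n(z)$ is unbounded, take $\eta=\gamma$. For $n(z)\ge1$ we have $E(z)+E(z)'/\gamma\prec\ell_{n(z)-1}$. Thus $w-v\prec\ell_m$ for all $m$, which means $w-v\preceq1$. Then \eqref{res} gives $\rho(w)\preceq\gamma$, again a contradiction. The claim follows.

\textbf{Step 2: transfer.}
Let $\mathbb K$ be the extension of $\mathbb L$ given by (H2). It has small derivation because $\ell_0'=1$. In $\mathbb K$ there are $z$ and $\epsilon\prec1$ with $\rho(z)\le\epsilon'$. This holds for every choice of real coefficients for which the formula defining $P$ gives a nonexpansive map. Quantifying over these constants yields a sentence without parameters. By (H3) the sentence holds in $\mathbb T_g$. So there is $z^*\in\mathbb T_g^N$ with $\rho(z^*)\le\epsilon'$ for some $\epsilon\prec1$. Comparing with $y=0$ in \eqref{comp} gives $z^*\preceq\ell_0$.

\textbf{Step 3: the expansion is finite.}
Let $H_j$ be the real closure of $\R(\ell_0,\dots,\ell_j)$ in $\mathbb T_g$. It is closed under differentiation. Each of its nonzero elements has the order of a product of rational powers of $\ell_0,\dots,\ell_j$. For $\zeta\in H_j^N$ put $\eta=\ell_j^\dagger$ and
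\[
\mu=\min_w\bigl(\eta\|w-\zeta\|+\|\Delta w-\zeta'\|\bigr).
\]
By Tarski's principle, the minimum over $\mathbb T_g^N$ is attained at some $w\in H_j^N$.

Suppose $E=\|z^*-\zeta\|$ satisfies $1\prec E\preceq\ell_j$. We claim that either $E\asymp\ell_j^a$ with $a\in\mathbb Q\cap(0,1]$, or $E\preceq\ell_{j+1}$. Testing the minimum with $z^*$ gives $\mu/\eta\preceq E$. If $\mu/\eta\succ1$, then $\mu/\eta\asymp D:=\ell_j^a$ for some such $a$. Otherwise put $D=\ell_{j+1}$. In both cases $w-\zeta\preceq D$ and $\mu\preceq D'$, so $\rho(w)\preceq D'$. By \eqref{comp}, $z^*-w\preceq D$, and hence $E\preceq D$. In the first case also $D\preceq E$. This proves the claim.

Start with $\zeta=0$ and $j=0$, and continue while $E\succ1$. Under the first alternative, add the leading term $b\,\ell_j^a$ of $z^*-\zeta$ to $\zeta$. Under the second, increase $j$. By (H3), the second alternative cannot occur infinitely often in a row. The added monomials are distinct and lie in a finitely generated group. So they involve finitely many $j$, and their exponents have a common denominator. The process therefore stops.

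We now have $\zeta$ of the required form and $c\in\R^N$ with $z^*-\zeta-c\prec1$. Form $\mu$ and $w$ for $\zeta+c$. Testing with $z^*$ gives $\mu\prec\eta$. Since $\mu\in H_j$, it follows that $\mu\le\eta\,\ell_j^{-\delta}$ for some rational $\delta>0$.

Write $w=g(\ell_0,\dots,\ell_j)$ with $g$ semialgebraic, and put $z(t)=g(\ell_0(t),\dots,\ell_j(t))$. A semialgebraic condition on $\ell_0,\dots,\ell_j$ holds in $H_j$ exactly when it holds for all large real $t$. Since $\ell_j^\dagger\ell_j^{-\delta}$ is integrable, \eqref{app} follows.
\end{proof}

\subsection{A convergence lemma.}

We next study bounded sequences under slowly changing nonexpansive maps. The idea is to find the fastest time scale on which some accumulation point moves. If that motion is summable, the sequence converges. Otherwise it produces a recurrent motion, which (F3) rules out. The first lemma ensures that a fastest scale exists.

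\begin{lem}\label{l:fin}
Let $g$ be definable. There are finitely many products of real powers of the coordinates of $h$ such that, for each $c\in\R^l$, the function $g(c,h(t))$ is eventually zero or has the order of one of them.
\end{lem}

\begin{proof}
We use induction on the number of coordinates; with none, the claim is trivial. Write $h=(h_0,\hat h)$, where $h_0$ dominates all products of powers of $\hat h$. By (F2), there are definable functions $\gamma,r,X$ of $(c,\hat x)$, with $r$ taking finitely many values, such that $g(c,x_0,\hat x)$ lies between $\frac12\gamma x_0^r$ and $2\gamma x_0^r$ for $x_0\ge X$. Here $\gamma=0$ is allowed. By induction, $X(c,\hat h)<h_0$ eventually. By (F1), $r(c,\hat h)$ is eventually constant. Now apply the induction hypothesis to $\gamma$.
\end{proof}

\begin{lem}\label{l:conv}
Let $Q=[-R,R]^N$. For large $t$, let $F_t:Q\to Q$ be nonexpansive with $F_t0=0$. Suppose $F_ty$ is a definable function of $(y,h(\theta(t)))$, where $\theta$ is exp-definable and tends to $\infty$. Suppose also that every periodic point of $F=\lim_tF_t$ is fixed. Then every sequence $y_n\in Q$ with $\sum\|y_{n+1}-F_ny_n\|<\infty$ converges.
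\end{lem}

\begin{proof}
Extend $F_t$ to $\R^N$ by first truncating coordinates to $[-R,R]$. Let $\Omega$ be the compact set of accumulation points of $(y_n)$. For $c\in\Omega$ and $\eps>0$ put
\[
\sigma_{c,\eps}(t)=\min\{\|F_tw-w\|:\|w-c\|\le\eps\}.
\]
By Lemma \ref{l:fin}, one of these functions, $\sigma=\sigma_{c_*,\eps_*}$, satisfies $\sigma_{c,\eps}=O(\sigma)$ for all $c\in\Omega$ and $\eps>0$. Below, $\delta_n$ denotes a nonnegative summable sequence.

\textbf{Case 1:} $\sum\sigma(n)<\infty$.
Fix $c\in\Omega$ and $\eps>0$, and choose exp-definable minimizers $w(t)$. They have finite variation by (F1), so
\[
\|y_{n+1}-w(n+1)\|\le\|y_n-w(n)\|+\delta_n.
\]
Hence $\|y_n-w(n)\|$ converges, and its limit is at most $\eps$ because $c\in\Omega$. Thus $\limsup\|y_n-c\|\le2\eps$ for all $\eps$, and $y_n\to c$.

It remains to exclude the other two cases.

\textbf{Case 2:} $\sigma$ does not tend to $0$.
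Since $y_{n+1}-Fy_n\to0$, we have $F(\Omega)=\Omega$. By (F3), $c_*$ is periodic, hence fixed. Then $\sigma(t)\le\|F_tc_*-c_*\|\to0$, a contradiction.

\textbf{Case 3:} $\sigma\to0$ and $\sum\sigma(n)=\infty$.
Let $A_t$ be the graph of $(F_t-\id)/\sigma(t)$. It contains $(0,0)$, so Lemma \ref{l:lim} gives an m-dissipative limit $B$. Let $S$ be its semigroup. The bounds $\sigma_{c,\eps}=O(\sigma)$ show that $\Omega\subset\overline{\dom B}$. We claim that, for $\tau>0$ and $n_i\to\infty$,
\begin{equation}\label{TK}
y_{n_i}\to c,\quad\sum_{n_i\le n<n_i'}\sigma(n)\to\tau\quad\Longrightarrow\quad y_{n_i'}\to S(\tau)c.
\end{equation}

Granting this, we may choose either $n_i$ or $n_i'$ first, and so $S(\tau)\Omega=\Omega$ for all $\tau>0$. Applying (F3) to $S(\tau/p)$ gives $S(\tau)=\id$ on $\Omega$. By (F4), $(c_*,0)\in B$. So there are $w_t\to c_*$ with $F_tw_t-w_t=o(\sigma(t))$. This contradicts $\sigma=\sigma_{c_*,\eps_*}$.

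We prove \eqref{TK} by a recursion of the kind used in \cite{CL,Kob}. Fix $(w,q)\in B$, $K>\|q\|$ and $m\ge1$, and put $\mu=\tau/m$. Choose exp-definable points $(w_0(t),q_0(t))\in A_t$ tending to $(w,q)$. For $1\le j\le m$ put $w_j(t)=J^{A_t}_\mu w_{j-1}(t)$. These curves have finite variation, and $w_m(t)\to J_\mu^mw$.

With $\lambda_n=\sigma(n)/\mu$, we have $F_nw_j(n)=w_j(n)+\lambda_n(w_j(n)-w_{j-1}(n))$. Therefore
\[
(1+\lambda_n)(y_{n+1}-w_j(n))=y_{n+1}-F_nw_j(n)+\lambda_n(y_{n+1}-w_{j-1}(n)).
\]
So for large $n$, the numbers $\phi_j(n)=\|y_n-w_j(n)\|$ satisfy
\begin{gather*}
(1+\lambda_n)\phi_j(n+1)\le\phi_j(n)+\lambda_n\phi_{j-1}(n+1)+\delta_n,\\
\phi_0(n+1)\le\phi_0(n)+K\sigma(n)+\delta_n,\qquad\phi_j(n)\le\phi_0(n)+Kj\mu.
\end{gather*}
Put $s_n=\sum_{n_i\le l<n}\sigma(l)$ and $\psi_j(n)=(s_n-j\mu)^2+2\mu s_n$. For large $i$ and $n\ge n_i$,
\[
(1+\lambda_n)\psi_j(n+1)-\psi_j(n)-\lambda_n\psi_{j-1}(n+1)=\sigma(n)(\mu-\sigma(n))\ge0.
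\]
Induction on $n$ and $j$, using concavity of the square root, gives
\[
\phi_j(n)\le\phi_0(n_i)+K\sqrt{\psi_j(n)}+\sum_{n_i\le l<n}\delta_l.
\]
Taking $j=m$ and $n=n_i'$, we obtain
\[
\limsup_i\|y_{n_i'}-J^m_{\tau/m}w\|\le\|c-w\|+K\tau\sqrt{2/m}.
\]
Let $m\to\infty$, and then let $w\to c$ within $\dom B$. This proves \eqref{TK}.
\end{proof}

\subsection{Proofs of main theorems.}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Take $z$ and $\zeta$ from Proposition \ref{p1} or \ref{p2}, with $\Delta=P-\id$. The curves $z-\zeta$ and $\zeta'$ are bounded and exp-definable. By (F1) and \eqref{app}, $z-\zeta$ converges and
\begin{equation}\label{sum}
\sum_n\|Pz(n)-z(n+1)\|<\infty.
\end{equation}
By (5), the sequence $y_n=P^nf-z(n)$ stays in a cube $Q$.

Put $F_ty=P(z(t)+y)-Pz(t)$. This map is nonexpansive and fixes $0$. On $Q$ it is a definable function of $(y,h(t))$; in the log-definable case this uses only restricted $\exp$ and $\log$. By (F1), $F=\lim F_t$ exists on all of $\R^N$.

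The maps $\hat F_ty=P^p(z(t)+y)-P^pz(t)$ have the same properties. By \eqref{sum}, their limit is $F^p$ and $\sum\|y_{n+p}-\hat F_ny_n\|<\infty$. By (F3), all periodic points of $F^p$ are fixed by $F^p$. For each residue $r$, apply Lemma \ref{l:conv} to $\hat F_{pt+r}$. It shows that $y_{pn+r}$ converges to some $c_r$, which proves (i).

For (ii), note that $Fc_r=c_{r+1}$, with indices modulo $p$. The map $F$ satisfies (1) and (5). It satisfies (2) by (3$'$), because $\Delta(z(t)+y)$ stays bounded for bounded $y$.

We finish with an argument from \cite{LM}. If the $c_r$ are not all equal, then $M=\max_{r,x}(c_{r+1}(x)-c_r(x))$ is positive. If $c_{r+1}(x)-c_r(x)<M$, then
\[
c_{r+2}(x)<F(c_r+M\one)(x)\le c_{r+1}(x)+M.
\]
For each $x$ the increments sum to zero over a period. So one of them is less than $M$, and hence all are. This contradicts the definition of $M$.
\end{proof}

Corollary \ref{c1} follows at once. Indeed, $\zeta(n+1)-\zeta(n)$ converges, and the difference of two coordinates of $\zeta$ either vanishes identically or tends to $\pm\infty$.

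\subsection{Examples of sharpness.}\label{s:ex}

\begin{example}
Define
\[
Pf(j)=f(j)+2^{-N-1}\log\Bigl(1+\exp\Bigl(-\sum_{i\le j}2^if(i)\Bigr)\Bigr).
\]
This map is log-definable. The absolute row sums of its Jacobian are at most $1$, so (5) holds. The increasing sequences $y_j(n)=\exp(2^jP^nf(j))$ satisfy
\[
y_j(n+1)-y_j(n)\sim 2^{j-N-1}/(y_1(n)\cdots y_{j-1}(n)).
\]
By induction, $y_j\asymp\ell_{j-1}$. Thus $P^nf(j)=2^{-j}\ell_j(n)+O(1)$, and every logarithm allowed by Theorem \ref{t1} occurs.

Iterated logarithms also occur under (1), (3$'$) and (4). For $T(u)=(u_1,\ u_1u_2/(u_1+u_2),\ u_2+u_3)$, we have $T^nu(3)\sim u_1\log n$. So $P=\log\circ T\circ\exp$ has $b_2\ne0$ with $N=3$.
\end{example}

\begin{example}
Let $T(u)=(u_1/2,\ u_3+\sqrt{u_1u_2},\ u_2+\sqrt{u_1u_3})$. Then $P=\log\circ T\circ\exp$ is log-definable and satisfies (1), (2), (4) and (5). Start at $u=(10^{-4},1,2)$. Each step swaps the last two coordinates and perturbs them, and the perturbations of each value add up to less than $0.1$. So $u_2/u_3$ oscillates. Hence (2) cannot replace (3$'$).
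\end{example}

\section{Basic facts of graphs}\label{s:graphs}

For edge lengths $u\in(0,\infty)^E$, let $d_u$ be the shortest-path metric. For $e=\{x,y\}$ put
\[
W_e(u)=W_{d_u}(\mu_x,\mu_y)=\min_\pi\sum_{a,b\in V}\pi(a,b)\,d_u(a,b),
\]
where $\pi$ ranges over the couplings of $\mu_x$ and $\mu_y$. It suffices to consider vertices of the polytope of couplings and simple paths. So \emph{$W_e$ is a minimum of finitely many linear forms with nonnegative coefficients}.

We identify a path metric with its restriction to $E$. The flows \eqref{flow} become
\[
u_{n+1}=(1-\alpha)u_n+\alpha W(u_n),\qquad u'=W(u)-u.
\]
Since $(x,y)\mapsto W_d(\mu_x,\mu_y)$ is a pseudometric, both preserve restrictions of metrics. For the second flow, use the formula $u(t)=e^{-t}u(0)+\int_0^te^{s-t}W(u(s))\,ds$. Every edge therefore remains a shortest path between its endpoints.

For a weighted graph with edge weights $w$ and vertex weights $m$, put $\operatorname{Deg}(x)=\sum_yw(x,y)/m(x)$. Let $\mu_x^\eps$ give mass $\eps w(x,y)/m(x)$ to each neighbor $y$ and the remaining mass to $x$. The setting of \cite[Theorem 4]{LM} is $\eps=1$ with $\operatorname{Deg}\le1$.

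The Lin--Lu--Yau curvature is $\lim_{\eps\to0}\kappa^\eps/\eps$, where $\kappa^\eps$ is the curvature for $(\mu_x^\eps)$. Suppose $2\eps\max\operatorname{Deg}\le1$. Every coupling of $\mu_x^\eps$ and $\mu_y^\eps$ puts mass at least $1-\eps\operatorname{Deg}(x)-\eps\operatorname{Deg}(y)$ on $(x,y)$, and the remaining marginals are proportional to $\eps$. So $\kappa^\eps/\eps$ equals the Lin--Lu--Yau curvature for every metric. After rescaling time, Theorem \ref{t3} thus applies to the continuous Lin--Lu--Yau flow, and to the discrete one with step less than $1/(2\max\operatorname{Deg})$.

\section{Applications}\label{s:app}

\subsection{The nonlinear Perron--Frobenius theory.}

The following result does not require a positive eigenvector. Its piecewise linear case includes the operators of entropy games \cite{AGGG}.

\begin{cor}\label{c2}
Let $T:(0,\infty)^N\to(0,\infty)^N$ be definable, monotone and homogeneous of degree one. Suppose $T-\beta\,\id$ is monotone for some $\beta>0$. Then $T^nu/\|T^nu\|$ converges, and
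\[
T^nu(i)\sim c_i(u)\,\lambda_i^n\prod_{j=0}^{N-2}\ell_j(n)^{r_{ij}},\qquad c_i(u)>0,
\]
with $\lambda_i$ and $r_{ij}$ independent of $u$. If each coordinate of $T$ is obtained from linear forms with nonnegative coefficients by finitely many minima and maxima, the product equals $n^{k_i}$ for an integer $0\le k_i<N$. Without the hypothesis on $T-\beta\,\id$, these asymptotics hold along residue classes modulo $p$.
\end{cor}

\begin{proof}
The map $P=\log\circ T\circ\exp$ satisfies (1), (4) and (5). Suppose $T-\beta\,\id$ is monotone. If $f\ge g$ and $\|Pg-g\|\le R$, then
\[
Pf-Pg\ge\log\bigl(1+\beta e^{-R}(f-g)\bigr),
\]
which gives (3$'$). Now apply Theorem \ref{t1}.

In the piecewise linear case, (F1) gives a single nonnegative matrix $M$ with $Te^{z(t)}=Me^{z(t)}$ for all large $t$. So \eqref{sum} also holds for the nonexpansive map $\log\circ M\circ\exp$. Hence $\log M^n\one-\zeta(n)$ is bounded. By the Jordan form, there are $\lambda_i>0$ and an integer $0\le k_i<N$ with
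\[
0<\limsup_n\frac{(M^n\one)(i)}{n^{k_i}\lambda_i^n}<\infty.
\]
A linear combination of the $\ell_j$ with finite upper limit is zero. Therefore $\zeta(n)(i)=n\log\lambda_i+k_i\log n$.
\end{proof}

There is also a continuous-time version.

\begin{prop}\label{p3}
Let $W:(0,\infty)^N\to[0,\infty)^N$ be definable, monotone and homogeneous of degree one, and put $\Delta w=e^{-w}W(e^w)-\one$. Then Proposition \ref{p1} applies to $\Delta$. Every solution of $f'=\Delta f$ exists for all $t\ge0$, the difference $f(t)-\zeta(t)$ converges, and $f'(t)\to b_0$.
\end{prop}

\begin{proof}
The map $\Delta$ is invariant under adding constants, and its $i$th coordinate is nondecreasing in the other variables. Evaluating at a coordinate where $|w-\tilde w|$ is largest gives \eqref{D}. Moreover,
\[
\Delta(w+y)+\one\le e^{2\|y\|}(\Delta w+\one).
\]
So $\Delta$ is uniformly Lipschitz on balls of fixed radius centered at points where it is bounded. The image of $\id-\lambda\Delta$ is closed by \eqref{D} and open by invariance of domain. Thus the graph of $\Delta$ is m-dissipative, and it is tame.

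By \eqref{D}, solutions have nonincreasing speed, so they exist for all $t\ge0$. Also $y=f-z$ satisfies $\frac d{dt}\|y\|\le\|\Delta z-z'\|$ almost everywhere. The right side is integrable, so $y$ stays in a cube $[-R,R]^N$. Define
\[
F_tv=v+t^{-1}\bigl(\Delta(z(\log t)+v)-\Delta z(\log t)\bigr).
\]
For large $t$, this map is monotone on $[-3R,3R]^N$ and commutes with adding constants. It is therefore nonexpansive on $[-R,R]^N$. It fixes $0$ and tends to the identity.

Both $\Delta f(t)$ and $\Delta z(t)$ are Lipschitz in $t$, so
\[
\|y(\log(n+1))-F_ny(\log n)\|\le Cn^{-2}+\int_{\log n}^{\log(n+1)}\|\Delta z-z'\|\,dt.
\]
Lemma \ref{l:conv}, with $\theta=\log$, shows that $y(\log n)$ converges. As $y$ is Lipschitz, $y(t)$ converges too. Finally, $f(t+\tau)-f(t)\to\tau b_0$ for each $\tau$. Since $f'$ is Lipschitz, $f'\to b_0$.
\end{proof}

\subsection{The Ollivier Ricci flow without surgery.}

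We treat the continuous flow first. We then reparametrize its approximate orbit to show that the discrete flow has the same exponents.

\begin{proof}[Proof of Theorem \ref{t3}]
Apply Proposition \ref{p3} to the map $W$ of Section \ref{s:graphs}, and put $u=\exp z$. For large $t$ we have $W(u)=Mu$ with a single nonnegative matrix $M$. Argue as in Corollary \ref{c2}, with $\exp(t(M-\id))$ in place of $M^n$. This gives
\[
\zeta(t)(e)=-\kappa_et+k_e\log t
\]
with integers $0\le k_e<|E|$. Since $\Delta(\log d)=-\kappa_d$, we obtain (i) and (ii) for the continuous flow, and $\kappa_e\le1$.

For the discrete flow, put $T=(1-\alpha)\id+\alpha W$. Write $u_e(t)=\exp(-\kappa_et)v_e(t)$, and set
\[
\beta_e=\frac{\alpha}{1-\alpha\kappa_e},\qquad\tilde u_e(n)=(1-\alpha\kappa_e)^n\,v_e(\beta_en).
\]
Fix $e$. For another edge $e'$, compare $\tilde u_{e'}(n)/\tilde u_e(n)$ with $u_{e'}(\beta_en)/u_e(\beta_en)$. They are equal if $\kappa_{e'}=\kappa_e$. Both are exponentially small if $\kappa_{e'}>\kappa_e$, and both are exponentially large if $\kappa_{e'}<\kappa_e$.

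Since $W_e(u)/u_e$ is bounded, some linear form defining $W_e$ involves no edge of the last kind. For large $n$, only such forms can attain the minimum at either point. Hence $W_e(\tilde u(n))/\tilde u_e(n)$ and $W_e(u(\beta_en))/u_e(\beta_en)$ differ by an exponentially small amount. By \eqref{app}, the latter equals $1-\kappa_e+k_e/(\beta_en)$ up to a summable error.

It follows that both $T\tilde u(n)(e)/\tilde u_e(n)$ and $\tilde u_e(n+1)/\tilde u_e(n)$ equal
\[
(1-\alpha\kappa_e)(1+k_e/n)
\]
up to summable errors. By nonexpansiveness, $\log d_n-\log\tilde u(n)$ is bounded. This identifies the exponents in Corollary \ref{c2} and proves (i). Part (ii) follows from $1-\alpha\kappa_{d_n}(e)=d_{n+1}(e)/d_n(e)$.

By (i), the normalized metrics converge along both flows, and $d_\infty(e)>0$ implies $\kappa_e=K:=\min_{e'}\kappa_{e'}$. Passing to the limit in $W_e(d)=(1-\kappa_d(e))d(e)$ gives the equation in (iii). If a path metric $d$ has $\kappa_d\ge K'$ on all edges, then $T^nd\le(1-\alpha K')^nd$, so $K\ge K'$. Conversely, $\min_e\kappa_{d_n}(e)\to K$. This proves (iii).

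If $d_\infty$ is a metric, it has constant curvature by (iii). If a metric of constant curvature exists, the flow only rescales it. Then $\kappa_e$ and $k_e$ do not depend on $e$, and (i) shows that $d_\infty$ is a metric for every initial value. This proves (iv).
\end{proof}

\begin{example}
The polynomial factor occurs for reversible walks. Take a triangle $xyz$ with a pendant edge $zv$. Give the triangle edges weight $4$ and $zv$ weight $2$. Let $m(x)=m(y)=40$, $m(z)=20$, $m(v)=5$, and use the measures $\mu^1$. If $a=d(x,y)$, $b=d(x,z)=d(y,z)$ and $c=d(z,v)$, then
\[
W_{xy}=0.7a,\qquad W_{xz}=0.1a+0.5b+0.1c,\qquad W_{zv}=0.4b+0.5c.
\]
The block acting on $(b,c)$ also has Perron root $0.7$. So $\kappa_e=0.3$ on every edge, while $k_{xy}=0$ and $k_e=1$ on the other edges. The curvature becomes constant in the limit, although no metric of constant curvature exists. Since $b/a\to\infty$, the algorithm of \cite{LM} deletes an edge for every threshold.
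\end{example}

\subsection{Stochastic games.}

The Shapley operator $P$ of a zero-sum stochastic game with finitely many states and actions is semialgebraic and satisfies (1) and (4), hence (5). The total value of the $n$-stage game is $P^n0$; see \cite{BK,Ney}. Theorem \ref{t2} therefore refines the error $O(\log n)$ of \cite{BK} as follows.

\begin{cor}
The total $n$-stage value of a finite zero-sum stochastic game equals
\[
\sum_ib_i\,\ell_{j_i}(n)^{a_i}+c_n+o(1).
\]
Here the sum is finite, $a_i\in\mathbb Q\cap(0,1]$, and $c_n$ is periodic. If every state has a positive probability of being retained under every pair of actions, then (3) holds and $c_n$ is constant.
\end{cor}

\end{document}
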